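\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\I}{\mathbf 1}
\newcommand{\tp}{\tilde p}
\newcommand{\tP}{\tilde P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

\title[Stable operators with Hardy potential]{Heat kernel estimates of general stable operators with Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ generate a strictly $\alpha$-stable process in $\R^d$, $\alpha<d\wedge2$, whose jumps are not confined to a half-space. Neither symmetry nor any regularity of the spectral measure is assumed. We prove sharp two-sided estimates for the heat kernel of
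$$L+\kappa|x|^{-\alpha}$$
for every real $\kappa$ for which this kernel exists, the critical value included. For $\kappa>0$ the kernel is comparable to the free kernel plus an explicit kernel of rank one. The product formula known for the fractional Laplacian holds exactly when the exponent of the singularity is smaller than a tail index of the free kernel. Otherwise no product formula is possible, and the heat kernel may be infinite along lines on which the potential is smooth.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\ge1$ and $0<\alpha<d\wedge2$. Let $(Z_t)_{t\ge0}$ be a strictly $\alpha$-stable L\'evy process in $\R^d$, with L\'evy measure
$$
\nu(A)=\int_{\Sp}\int_0^\infty\I_A(r\theta)\,\frac{dr}{r^{1+\alpha}}\,\sigma(d\theta),
$$
where $\sigma$ is a finite measure on the unit sphere $\Sp$. The only condition we impose is
\begin{equation}\label{e:nd}
\sigma(\{\theta:\theta\cdot\xi>0\})>0\quad\text{for every }\xi\ne0 .
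\end{equation}
For symmetric $Z$ this just says that $Z$ does not live in a hyperplane. The measure $\sigma$ may be singular, or even purely atomic. Let $p(t,\cdot)$ be the density of $Z_t$, write $p(x)=p(1,x)$, and let $L$ be the generator of $P_tf=p(t,\cdot)*f$. The subject of this paper is the Schr\"odinger operator
\begin{equation}\label{e:op}
\mathcal L=L+q,\qquad q=\kappa\,\omega,\quad\kappa\in\R,
\end{equation}
where $\omega$ is an even Borel function, homogeneous of degree $-\alpha$ and comparable to $|x|^{-\alpha}$. Its heat kernel $\tp(t,x,y)\in[0,\infty]$ is given by the Feynman--Kac formula of Subsection \ref{s:FK}. For $\beta>0$ put
\begin{equation}\label{e:Psi}
\Psi_\beta(x)=\int_1^\infty\lambda^{\beta-1}p(\lambda x)\,d\lambda\in(0,\infty].
\end{equation}

\begin{theorem}\label{th:main}
There are a constant $\kappa^*\in(0,\infty)$ and, for each $\kappa\le\kappa^*$, a number $\delta=\delta(\kappa)\in(-\alpha,\frac{d-\alpha}2]$ of the same sign as $\kappa$, such that the following holds for all $t>0$ and $x,y\in\R^d\setminus\{0\}$.

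{\rm(i)} If $\kappa\le0$, then
\begin{equation}\label{e:prod}
\tp(t,x,y)\approx\Big(1\wedge\frac{|x|}{t^{1/\alpha}}\Big)^{-\delta}\Big(1\wedge\frac{|y|}{t^{1/\alpha}}\Big)^{-\delta}p(t,x-y).
\end{equation}

{\rm(ii)} If $0<\kappa\le\kappa^*$, then
\begin{equation}\label{e:sum}
\tp(t,x,y)\approx p(t,x-y)+t^{-d/\alpha}\,\Psi_\delta\Big(\frac{x}{t^{1/\alpha}}\Big)\,\Psi_\delta\Big(\frac{-y}{t^{1/\alpha}}\Big).
\end{equation}

{\rm(iii)} If $\kappa>\kappa^*$, then $\tp(t,x,y)=\infty$.

\noindent The map $\kappa\mapsto\delta$ is an increasing homeomorphism of $(0,\kappa^*]$ onto $(0,\frac{d-\alpha}2]$. If $Z$ is symmetric, then $\kappa^*$ is the best constant in the Hardy inequality
\begin{equation}\label{e:hardy}
\kappa\int f^2\omega\,dx\le\frac12\iint(f(x+z)-f(x))^2\,\nu(dz)\,dx,\qquad f\in H^{\alpha/2}(\R^d).
\end{equation}
\end{theorem}

Both sides of \eqref{e:sum} may be infinite, and the estimate then says that they are infinite at the same points. For $L=\Delta^{\alpha/2}$ the product formula \eqref{e:prod} is known to hold for both signs of $\kappa$. Our second theorem determines when this remains true. Define the tail index of the free kernel by
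$$
\gamma=\sup\Big\{a>0:\ \sup_{|x|\ge1,\ \lambda\ge1}\frac{\lambda^a\,p(\lambda x)}{p(x)}<\infty\Big\}.
$$

\begin{theorem}\label{th:fact}
For $0<\kappa\le\kappa^*$ the following are equivalent:
\begin{itemize}
\item[(a)] $\delta<\gamma$;
\item[(b)] the estimate \eqref{e:prod} holds;
\item[(c)] there are Borel functions $f,g:\R^d\to(0,\infty)$ such that $\tp(1,x,y)\approx f(x)g(y)p(x-y)$ for almost all $(x,y)$.
\end{itemize}
One always has $\gamma\ge1+\alpha$. If $\sigma$ has an atom at $\theta$, then $\gamma=1+\alpha$. In that case $\delta\ge1+\alpha$ implies $\tp(t,r\theta,y)=\infty$ for all $t,r>0$ and all $y$.
\end{theorem}

Thus, if $d<2+3\alpha$, then \eqref{e:prod} holds for every $L$ and every $\kappa\le\kappa^*$. If $d\ge2+3\alpha$ and $\sigma$ has an atom, it fails at $\kappa^*$. If the inequality on $d$ is strict, it also fails on an interval of subcritical values of $\kappa$.

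\begin{remark}
Let $L=-\sum_{i=1}^d(-\partial_i^2)^{\alpha/2}$ and $\omega(x)=|x|^{-\alpha}$. Then
$$
p(x)\approx\prod_{i=1}^d(1+|x_i|)^{-1-\alpha},\qquad
\Psi_\delta(x)\approx\int_1^\infty\lambda^{\delta-1}\prod_{i=1}^d(1+\lambda|x_i|)^{-1-\alpha}\,d\lambda .
$$
So for $0<\kappa\le\kappa^*$ the kernel $\tp(t,x,y)$ is infinite exactly when $x$ or $y$ has at most $\delta/(1+\alpha)$ nonzero coordinates. The potential is singular at one point, but the heat kernel can be singular on a union of coordinate subspaces. The reason is that from such a subspace a few jumps lead directly to the pole.
\end{remark}

For the Laplacian, the study of the heat equation with Hardy potential goes back to Baras and Goldstein \cite{BG}, and sharp kernel bounds are due to Liskevich and Sobol \cite{LS} and to Milman and Semenov \cite{MS}. For $L=\Delta^{\alpha/2}$ and $\omega(x)=|x|^{-\alpha}$, Bogdan, Grzywny, Jakubowski and Pilarczyk \cite{BGJP} proved \eqref{e:prod} for $0<\kappa\le\kappa^*$, together with the blow-up above $\kappa^*$. The case $\kappa<0$ was settled by Jakubowski and Wang \cite{JW}, whose paper is our starting point, and independently by Cho, Kim, Song and Vondra\v cek \cite{CKSV}. These estimates are contained in Theorems \ref{th:main} and \ref{th:fact}, since $\gamma=d+\alpha$ for the fractional Laplacian. They are a basic tool in the harmonic analysis of Hardy operators \cite{FMS,Merz}. They have been carried over to the relativistic operator \cite{JKS}, to the half-line \cite{JM} and to subordinated Bessel kernels \cite{BJM}. In each case the answer has product form. A second term appears in the work of Cho and Song \cite{CS}, but there it is caused by a killing potential more singular than $|x|^{-\alpha}$.

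All these papers treat isotropic operators, operators derived from them, or jump kernels comparable to an isotropic one. We know of no earlier sharp estimate, for either sign of $\kappa$, that covers general spectral measures. Three of the usual tools are missing in this generality. The action of $L$ on powers of $|x|$ does not yield a ground state. The 3P inequality and the elliptic Harnack inequality fail, and the Green function may be infinite away from the origin; see \cite{PT,BS,W}. Finally, for non-symmetric $L$ the threshold $\kappa^*$ is not defined by a quadratic form.

Our proof for $\kappa>0$ has two main steps. First we construct a homogeneous ground state by a fixed point argument, and show that it is comparable to the function $\int_0^\infty\lambda^{\delta-1}p(\lambda x)\,d\lambda$. Functions of this type were introduced by Bogdan, Dyda and Kim \cite{BDK} to produce Hardy weights. Here the weight is prescribed, so they are not exact solutions, but they still describe all singularities of the ground state. The second step is a self-improving argument, in the spirit of \cite{JW}. Duhamel's formula gives no small factor near the pole, but it does after an average in time. This yields the on-diagonal bound without a Nash or Sobolev inequality, and by the same argument at $\kappa=\kappa^*$. For $\kappa<0$ we first prove a factorization through the survival probability, as is done in \cite{CKSV} for kernels comparable to an isotropic one, and then deduce the power law from it.

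We do not obtain a closed formula for $\delta(\kappa)$. For $\kappa>0$ it is determined by the eigenvalue problem of Proposition \ref{p:eig}. Processes that violate \eqref{e:nd} are not covered.

Section 2 contains the properties of the free kernel, the definition of $\tp$ and the construction of the ground state. In Section 3 we prove upper and lower bounds for $\kappa>0$, then treat $\kappa<0$, and finally prove the remaining assertions of Theorem \ref{th:main} and Theorem \ref{th:fact}. The Appendix contains the proof of Lemma \ref{l:free}.

We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $f\approx g$ if $f\lesssim g\lesssim f$. Constants may depend on $Z$, $\omega$ and $\kappa$, and may change from line to line. The closed ball with center $x$ and radius $r$ is $B(x,r)$, and $B=B(0,1)$. We put $\delta^*=(d-\alpha)/2$.

\section{Preliminary estimates}

\subsection{Stable operators and their heat kernels}
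There is a vector $a\in\R^d$ such that, for $f\in C_b^2(\R^d)$,
\begin{equation}\label{e:L}
Lf(x)=-a\cdot\nabla f(x)+\int\big(f(x-z)-f(x)+z\cdot\nabla f(x)\I_B(z)\big)\,\nu(dz).
\end{equation}
By \eqref{e:nd}, the real part of the characteristic exponent of $Z$ is comparable to $|\xi|^\alpha$. Hence $p$ is smooth, bounded and vanishes at infinity. Moreover, $p(t,x)=t^{-d/\alpha}p(t^{-1/\alpha}x)$. Let $\mu$ be the finite measure
$$
\mu(A)=\int_\Sp\int_0^\infty\I_A(r\theta)\,j(r)\,dr\,\sigma(d\theta),\qquad j(r)=(1\vee r)^{-1-\alpha}.
$$
It is dominated by $\nu$ and coincides with $\nu$ outside $B$.

\begin{lemma}\label{l:free}
The function $p$ is strictly positive, and
\begin{itemize}
\item[(a)] $p(t,x+z)\approx p(x)$ for $1/2\le t\le2$, $|z|\le1$ and $x\in\R^d$;
\item[(b)] $\mu*p\lesssim p$;
\item[(c)] $p(\lambda x)\lesssim\lambda^{-1-\alpha}p(x)$ for $|x|\ge1$ and $\lambda\ge1$.
\end{itemize}
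\end{lemma}

Estimates of general stable densities have a long history \cite{PT,W,BS}. This lemma is only a tool here, and no novelty is claimed for it. It is proved in the Appendix.

By scaling and iteration of (a), for every $K\ge1$,
\begin{equation}\label{e:dbl}
p(s,x+z)\approx p(t,x)\qquad\text{if }\ K^{-1}\le s/t\le K\ \text{ and }\ |z|\le Kt^{1/\alpha}.
\end{equation}
In particular, $p(\lambda x)\approx p(x)$ for $\lambda$ in a compact subset of $(0,\infty)$. We use these facts without further comment. Restricting the integral $p(2,x-y)=\int p(x-z)p(z-y)\,dz$ to $B$, we get
\begin{equation}\label{e:pp}
p(x)p(-y)\lesssim p(x-y).
\end{equation}

\subsection{Schr\"odinger operator and Feynman--Kac formula}\label{s:FK}
For a bounded Borel function $V$ let
$$
p^V(t,x,y)=p(t,x-y)\,\Ee^t_{x,y}\exp\Big(\int_0^tV(X_s)\,ds\Big),
$$
where under $\Ee^t_{x,y}$ the process $X=x-Z$ is conditioned on $X_t=y$. Denote by $P_t^V$ the operator with this kernel. Expanding the exponential gives the usual perturbation series, whose standard properties we use freely; see \cite{BHJ}. The Chapman--Kolmogorov equation holds, and so do Duhamel's formulas
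\begin{equation}\label{e:duh}
P_t^V=P_t^W+\int_0^tP_s^V(V-W)P^W_{t-s}\,ds=P_t^W+\int_0^tP_s^W(V-W)P^V_{t-s}\,ds,
\end{equation}
as pointwise identities between kernels. For $f\in C_b^2$ we have Dynkin's formula
\begin{equation}\label{e:dyn}
P_t^Vf=f+\int_0^tP_s^V(Lf+Vf)\,ds .
\end{equation}

For real $n>0$ let $q_n=\kappa(\omega\wedge n)$, and write $p^n$ and $P^n_t$ for $p^{q_n}$ and $P_t^{q_n}$. The heat kernel of \eqref{e:op} is the monotone limit
$$
\tp(t,x,y)=\lim_{n\to\infty}p^n(t,x,y),
$$
and $\tP_t$ is the corresponding operator. Since $\omega$ is even and homogeneous,
\begin{equation}\label{e:sym}
p^n(t,x,y)=p^n(t,-y,-x)=t^{-d/\alpha}p^{nt}(1,t^{-1/\alpha}x,t^{-1/\alpha}y).
\end{equation}
The same identities hold for $\tp$. We call the first one \emph{reflection}; it replaces the symmetry of the kernel. The second one reduces all estimates to a single value of $t$.

The Chapman--Kolmogorov equation passes to the limit for both signs of $\kappa$. By monotone convergence, \eqref{e:duh} holds for $V=\kappa\omega$ and $W=\kappa'\omega$ if $0\le\kappa'\le\kappa$. For $\kappa>0$ the kernel $\tp$ is the sum of the perturbation series.

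\subsection{Integral analysis and the ground state}
For $0<\beta<d$ and $b=(d-\beta)/\alpha$ put
$$
R_\beta(x)=\int_0^\infty\lambda^{\beta-1}p(\lambda x)\,d\lambda=\frac1\alpha\int_0^\infty t^{b-1}p(t,x)\,dt .
$$
In the same way, $\Psi_\beta(x)=\frac1\alpha\int_0^1t^{b-1}p(t,x)\,dt$. The function $R_\beta$ is homogeneous of degree $-\beta$, and $R_\beta(x)\gtrsim|x|^{-\beta}$. The function $\Psi_\beta$ increases with $\beta$, and $\Psi_\beta(\lambda x)\approx\Psi_\beta(x)$ for $\lambda$ in a compact subset of $(0,\infty)$. Furthermore,
\begin{equation}\label{e:R1}
p\lesssim\Psi_\beta\le R_\beta\le\Psi_\beta+C,\qquad\text{and hence}\quad R_\beta\approx\Psi_\beta\gtrsim1\ \text{ on }B.
\end{equation}
Applying this on $\Sp$ and scaling, we obtain
\begin{equation}\label{e:R2}
R_\beta(y)\approx\int_0^{|y|^\alpha}t^{b-1}p(t,y)\,dt,\qquad y\ne0.
\end{equation}
Since $\|p(t,\cdot)\|_r=ct^{-d(1-1/r)/\alpha}$, Minkowski's inequality and homogeneity give
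\begin{equation}\label{e:R3}
\Psi_\beta\in L^r(\R^d),\qquad R_\beta\in L^r(\Sp)\qquad\text{for }1\le r<d/\beta .
\end{equation}

The Green function of $L$ is $G=\alpha R_{d-\alpha}$, so $G(x)\gtrsim|x|^{\alpha-d}$. For $f\ge0$ let
$$
Tf=G*(\omega f)=\int_0^\infty P_s(\omega f)\,ds,\qquad\ell(f)=\int_B\omega f\,dx .
$$
The operator $T$ preserves the degree of homogeneity. For $0<\varepsilon\le1$ we split it as $T=M_\varepsilon+K_\varepsilon$, where
$$
M_\varepsilon f=\int_0^\infty P_s\big(\I_{\{\varepsilon|\cdot|^\alpha\le s\}}\omega f\big)\,ds,\qquad
K_\varepsilon f=\int_0^\infty P_s\big(\I_{\{\varepsilon|\cdot|^\alpha>s\}}\omega f\big)\,ds .
$$
The first part is comparable to an operator of rank one, and the second part is small.

\begin{lemma}\label{l:split}
Let $0<\beta<d-\alpha$. The following estimates hold at every point, locally uniformly in $\beta$.
\begin{itemize}
\item[(a)] If $f\ge0$ is homogeneous of degree $-\beta$, then $M_\varepsilon f\approx\ell(f)R_\beta$, with constants depending on $\varepsilon$.
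\item[(b)] $K_\varepsilon R_\beta\le\vartheta(\varepsilon)R_\beta$, where $\vartheta(\varepsilon)\to0$ as $\varepsilon\to0$.
\item[(c)] $\int_0^1P_s(\I_B\,\omega R_\beta)\,ds\approx\Psi_\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $b>1$ and, by \eqref{e:R3} and its proof, $\ell(R_\beta)\approx1$.

(a) If $\varepsilon|y|^\alpha\le s$, then $p(s,x-y)\approx p(s,x)$ by \eqref{e:dbl}. By homogeneity, the integral of $\omega f$ over these $y$ equals $(s/\varepsilon)^{b-1}\ell(f)$. Integration in $s$ gives (a).

(b) By \eqref{e:R2},
\begin{equation}\label{e:key}
\I_{\{\varepsilon|y|^\alpha>s\}}\,\omega(y)R_\beta(y)\lesssim\int_0^{|y|^\alpha}\frac{t^{b-1}}{t\vee(s/\varepsilon)}\,p(t,y)\,dt .
\end{equation}
Extend the integral to $(0,\infty)$, apply $P_s$ and integrate in $s$. With the substitution $s=uv$, $t=u(1-v)$, this gives
\begin{align*}
K_\varepsilon R_\beta(x)&\lesssim\int_0^\infty\!\!\int_0^\infty\frac{t^{b-1}\,p(t+s,x)}{t\vee(s/\varepsilon)}\,dt\,ds\\
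&\le\int_0^\infty u^{b-1}p(u,x)\,du\int_0^1\frac{dv}{(1-v)\vee(v/\varepsilon)} .
\end{align*}
The last integral tends to $0$ with $\varepsilon$.

(c) As in (a), the region $|y|^\alpha\le s$ contributes a term comparable to $\int_0^1s^{b-1}p(s,x)\,ds\approx\Psi_\beta(x)$. In the rest of $B$ we use \eqref{e:key} with $\varepsilon=1$. Now $s,t\le1$, so the contribution is at most $C\int_0^2u^{b-1}p(u,x)\,du\lesssim\Psi_\beta(x)$.
\end{proof}

\begin{prop}\label{p:eig}
For every $0<\beta<d-\alpha$ there are $\kappa_\beta>0$ and a function $h_\beta$, homogeneous of degree $-\beta$, such that
$$
h_\beta=\kappa_\beta Th_\beta\qquad\text{and}\qquad h_\beta\approx R_\beta
$$
at every point. The comparison is locally uniform in $\beta$.
\end{prop}

\begin{proof}
By Lemma \ref{l:split}(a), if $f\ge0$ is homogeneous of degree $-\beta$ and $\ell(f)=1$, then $Tf\ge M_1f\ge c_1R_\beta$. Put $c_2=c_1\ell(R_\beta)$. Choose $\varepsilon$ with $\vartheta(\varepsilon)\le c_2/2$. Then choose $C_1$ such that $M_\varepsilon f\le C_1R_\beta$ for all such $f$, and let $A=(2C_1/c_2)\vee\ell(R_\beta)^{-1}$.

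Let $\mathcal C$ be the set of functions $f$, homogeneous of degree $-\beta$, with $0\le f\le AR_\beta$ a.e.\ and $\ell(f)=1$. It is nonempty. For $f\in\mathcal C$ we have, at every point,
\begin{equation}\label{e:cone}
c_1R_\beta\le Tf\le(A\vartheta(\varepsilon)+C_1)R_\beta\le Ac_2R_\beta .
\end{equation}
In particular $\ell(Tf)\ge c_2$, and the map $f\mapsto Tf/\ell(Tf)$ sends $\mathcal C$ into itself.

Identify $f$ with the restriction of $f/R_\beta$ to $\Sp$. Then $\mathcal C$ is a convex, weak-$*$ compact and metrizable subset of $L^\infty(\Sp)$. If $R_\beta(x)<\infty$, then $TR_\beta(x)<\infty$, so $Tf(x)$ is the integral of $f/R_\beta$ against a function in $L^1(\Sp)$. Thus weak-$*$ convergence of $f$ implies a.e.\ convergence of $Tf$. By \eqref{e:cone} and dominated convergence, our map is weak-$*$ continuous.

The Schauder--Tychonoff theorem gives a fixed point $f$. Put $\kappa_\beta=1/\ell(Tf)$ and $h_\beta=\kappa_\beta Tf$. Then $h_\beta=f$ a.e., so $Th_\beta=Tf$ everywhere, and \eqref{e:cone} completes the proof.
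\end{proof}

\begin{prop}\label{p:kappa}
The function $\beta\mapsto\log\kappa_\beta$ is strictly concave on $(0,d-\alpha)$. Moreover, $\kappa_\beta=\kappa_{d-\alpha-\beta}$, and $\kappa_\beta\to0$ as $\beta\to0$.
\end{prop}

\begin{proof}
Let $\beta=(1-\tau)\beta_0+\tau\beta_1$ with $\beta_0\ne\beta_1$ and $0<\tau<1$. Put
$$
g=h_{\beta_0}^{1-\tau}h_{\beta_1}^\tau,\qquad\kappa'=\kappa_{\beta_0}^{1-\tau}\kappa_{\beta_1}^\tau .
$$
Since $G>0$ and $h_{\beta_0}/h_{\beta_1}$ is not a.e.\ constant, H\"older's inequality is strict, and $k=g-\kappa'Tg>0$ a.e. The function $k$ is homogeneous of degree $-\beta$, so $Tk\gtrsim h_\beta$ by Lemma \ref{l:split}(a). Iterating $g=k+\kappa'Tg$, we get
$$
g\ge\sum_{i\ge1}(\kappa'T)^ik\gtrsim h_\beta\sum_{i\ge1}(\kappa'/\kappa_\beta)^i .
$$
As $g$ is finite a.e., $\kappa'<\kappa_\beta$. This is the strict concavity.

Next let $\beta'=d-\alpha-\beta$ and
$$
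\Phi(x,y)=h_{\beta'}(-x)\,\omega(x)\,G(x-y)\,\omega(y)\,h_\beta(y).
$$
This function is homogeneous of degree $-2d$. Let $D=\{1<|x|\le2\}$. Splitting $\R^d$ into dyadic annuli and rescaling, we see that $\Phi$ has the same integral over $D\times\R^d$ as over $\R^d\times D$. Since $\omega$ is even, these integrals equal $J/\kappa_\beta$ and $J/\kappa_{\beta'}$, where
$$
J=\int_Dh_{\beta'}(-x)\,\omega(x)\,h_\beta(x)\,dx .
$$
We have $0<J<\infty$ by \eqref{e:R3} and H\"older's inequality, because $\beta+\beta'<d$. Hence $\kappa_\beta=\kappa_{\beta'}$.

Finally, for $x\in\Sp$,
$$
\kappa_\beta^{-1}h_\beta(x)=Th_\beta(x)\ge c\int_{|y|>1}|y|^{-d}h_\beta(y)\,dy=\frac c\beta\int_\Sp h_\beta(\theta)\,d\theta,
$$
with $c$ independent of $\beta$. Integration over $\Sp$ gives $\kappa_\beta\lesssim\beta$.
\end{proof}

We define $\kappa^*=\kappa_{\delta^*}$. By Proposition \ref{p:kappa}, $\beta\mapsto\kappa_\beta$ is an increasing homeomorphism of $(0,\delta^*]$ onto $(0,\kappa^*]$. For $0<\kappa\le\kappa^*$ we let $\delta=\delta(\kappa)$ be given by its inverse, and we write
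$$
h=h_\delta,\qquad\varphi=1+h,\qquad\Psi=\Psi_\delta .
$$
By \eqref{e:R1}, $\varphi\approx1+\Psi$ everywhere, and $\varphi\approx h\approx\Psi$ on $B$. Also $h_\beta\lesssim\varphi$ for $0<\beta\le\delta$, uniformly in $\beta\in[\delta/2,\delta]$.

The next theorem corresponds to the integral identities of \cite[Theorem 3.1]{BGJP} and \cite[Theorem 2.4]{JW}. The argument for the inequality in (a) is that of \cite{BDK}. The cancellation argument for the equality is treated in general form in \cite{JS}.

\begin{theorem}\label{th:int}
Let $0<\kappa\le\kappa^*$.
\begin{itemize}
\item[(a)] $\tP_th\le h$ for all $t>0$. If $\kappa<\kappa^*$, equality holds a.e.
\item[(b)] $\tP_t\varphi\lesssim\varphi$ for $0<t\le1$.
\item[(c)] If $0<\beta<\delta$, then $\tP_1h_\beta\ge h_\beta$ a.e., and $\int_0^1\tP_s(\omega h_\beta)\,ds\lesssim\varphi$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) From $h=\int_0^\infty P_s(qh)\,ds$ we get
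\begin{equation}\label{e:hdyn}
h=P_th+\int_0^tP_s(qh)\,ds .
\end{equation}
By induction, every partial sum of the perturbation series for $\tP_th$ is at most $h$. So $\tP_th\le h$.

Let $I_t=\int_0^t\tP_{t-s}(qh)\,ds$. In this integral replace $h$ by the right side of \eqref{e:hdyn} at time $s$. Then add \eqref{e:hdyn} at time $t$ and use \eqref{e:duh}. The result is
$$
h+I_t=\tP_th+I_t .
$$
It remains to show that $I_t<\infty$ a.e.\ when $\delta<\delta^*$. Let $D$ be a ball centered at $0$. Since $\I_D\lesssim h$, reflection gives $\int_D\tp(s,x,z)\,dx=\tP_s\I_D(-z)\lesssim h(-z)$. We use this for $z\in B$, and the boundedness of $q$ for $z\notin B$:
$$
\int_DI_t(x)\,dx\lesssim t\int_Bh(-z)\,\omega(z)\,h(z)\,dz+\int_0^t\!\!\int_D\tP_sh(x)\,dx\,ds .
$$
The first term is finite because $h\in L^2(\Sp)$ and $2\delta+\alpha<d$. The second is at most $t\int_Dh<\infty$.

(b) Take $\chi\in C_c^\infty$ with $\I_B\le\chi\le1$, and let $\zeta=1-\chi$. Then $\chi\lesssim h$, and $L\zeta+q_n\zeta$ is bounded uniformly in $n$. By (a) and \eqref{e:dyn},
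$$
P^n_t1=P^n_t\chi+P^n_t\zeta\le Ch+1+C\int_0^tP^n_s1\,ds .
$$
Gronwall's inequality gives $P^n_t1\lesssim\varphi$ for $t\le1$. Let $n\to\infty$ and use (a) again.

(c) Let $P'_t$ be the semigroup with potential $\kappa_\beta\omega$. Since $\kappa_\beta<\kappa\le\kappa^*$, part (a) gives $P'_th_\beta=h_\beta$ a.e.\ for each $t$. By \eqref{e:duh},
$$
\tP_1h_\beta=P'_1h_\beta+(\kappa-\kappa_\beta)\int_0^1\tP_s(\omega h_\beta)\,ds .
$$
Both claims follow, since $\tP_1h_\beta\lesssim\tP_1\varphi\lesssim\varphi$.
\end{proof}

\section{Two-sided estimates of $\tp(t,x,y)$}

\subsection{Upper bounds for positive potentials}
In this subsection and the next one, $0<\kappa\le\kappa^*$. The function $\int_0^\tau P_s(\omega\varphi)\,ds$ is not small compared with $\varphi$ near the pole, however small $\tau$ is. It becomes small when we apply $\tP_r$ and average in $r$.

\begin{lemma}\label{l:small}
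Let $f_\tau=\int_0^\tau P_s(\omega\varphi)\,ds$. Then
$$
\int_0^1\tP_rf_\tau\,dr\lesssim\tau^{1/2}\varphi,\qquad0<\tau\le1 .
$$
\end{lemma}

\begin{proof}
Since $\omega\varphi\lesssim1+qh$, we have $f_\tau\lesssim\tau+k_\tau$, where $k_\tau=\int_0^\tau P_s(qh)\,ds$. The constant $\tau$ is handled by Theorem \ref{th:int}(b).

Put $\eta=(\delta\wedge\alpha)/2$, $\beta=\delta-\eta$ and $b=(d-\delta)/\alpha>1$. By Tonelli's theorem and Proposition \ref{p:eig},
\begin{align*}
g_\tau:=\int_0^\infty P_rk_\tau\,dr=\int_0^\tau P_sh\,ds
&\lesssim\int_0^\tau\!\!\int_0^\infty t^{b-1}p(t+s,\cdot)\,dt\,ds\\
&\le\int_0^\infty u^{b-1}(u\wedge\tau)\,p(u,\cdot)\,du .
\end{align*}
As $u\wedge\tau\le u^{\eta/\alpha}\tau^{1-\eta/\alpha}\le u^{\eta/\alpha}\tau^{1/2}$, we obtain $g_\tau\lesssim\tau^{1/2}R_\beta\approx\tau^{1/2}h_\beta$. Now \eqref{e:duh} and Theorem \ref{th:int}(c) give
$$
\int_0^1\tP_rk_\tau\,dr\le g_\tau+\int_0^1\tP_s(qg_\tau)\,ds\lesssim\tau^{1/2}\varphi .\qedhere
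$$
\end{proof}

\begin{prop}\label{p:diag}
For all $x,y\in\R^d$ we have $\tp(1,x,y)\lesssim\varphi(x)\varphi(-y)$.
\end{prop}

\begin{proof}
Fix $N>0$. Let $A_N$ be the least constant such that
$$
p^n(1,x,y)\le A_N\,\varphi(x)\varphi(-y)\qquad\text{for all }x,y\in\R^d,\ 0<n\le N .
$$
It is finite, because $p^n(1,x,y)\le e^{\kappa N}\|p\|_\infty$. All constants below are independent of $N$ and $n$.

Fix $n\le N$ and $y$ with $\varphi(-y)<\infty$, and put $u(t,x)=p^n(t,x,y)/\varphi(-y)$. By \eqref{e:sym} and Theorem \ref{th:int}(b),
$$
u(t,\cdot)\lesssim A_N\varphi\qquad\text{and}\qquad\int u(t,x)\,dx\lesssim1\qquad\text{for }1/4\le t\le1 .
$$
Hence, for $1/2\le t\le1$ and $0<\tau\le1/4$, Duhamel's formula gives
$$
u(t,\cdot)=P_\tau u(t-\tau,\cdot)+\int_0^\tau P_s\big(q_nu(t-s,\cdot)\big)\,ds\lesssim\tau^{-d/\alpha}+A_Nf_\tau .
$$
We insert this into the Chapman--Kolmogorov equation, averaged over the intermediate time. By Theorem \ref{th:int}(b) and Lemma \ref{l:small},
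$$
u(1,\cdot)=2\int_0^{1/2}P^n_ru(1-r,\cdot)\,dr\le C\big(\tau^{-d/\alpha}+\tau^{1/2}A_N\big)\varphi .
$$
Thus $A_N\le C\tau^{-d/\alpha}+C\tau^{1/2}A_N$. Choosing $\tau$ with $C\tau^{1/2}\le1/2$, we get $A_N\lesssim1$. Now let $N\to\infty$.
\end{proof}

\begin{theorem}[\textbf{Upper bounds}]\label{th:up}
For all $x,y\in\R^d$,
$$
\tp(1,x,y)\lesssim p(x-y)+\Psi(x)\Psi(-y).
$$
\end{theorem}

\begin{proof}
Let $\hat p$ and $\hat P_t$ be defined like $\tp$ and $\tP_t$, with the potential $\hat q=q\I_B$. Since $q-\hat q$ is bounded, $\hat p\le\tp\le e^{Ct}\hat p$. The kernel $\hat p$ also satisfies the reflection identity.

Apply both formulas in \eqref{e:duh} to the function $1$. By Theorem \ref{th:int}(b) and Lemma \ref{l:split}(c),
\begin{equation}\label{e:v}
\int_0^1\hat P_s\hat q\,ds=\int_0^1P_s(\hat q\,\hat P_{1-s}1)\,ds\lesssim\int_0^1P_s(\I_B\,\omega R_\delta)\,ds\lesssim\Psi .
\end{equation}
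For $1/2\le t\le1$ consider
$$
\hat p(t,x,y)=p(t,x-y)+\int_0^t\!\!\int_Bp(s,x-z)\,q(z)\,\hat p(t-s,z,y)\,dz\,ds .
$$
For $s\ge t/2$ and $z\in B$ we have $p(s,x-z)\approx p(x)\lesssim\Psi(x)$. By reflection and \eqref{e:v}, this part of the integral is at most $C\Psi(x)\Psi(-y)$. Therefore
\begin{equation}\label{e:step}
\hat p(t,x,y)\lesssim p(x-y)+\Psi(x)\Psi(-y)+\int_0^{t/2}P_s\big(\hat q\,\hat p(t-s,\cdot,y)\big)(x)\,ds .
\end{equation}

First let $y\in B$. Proposition \ref{p:diag} and scaling give
\begin{equation}\label{e:inner}
\hat p(t-s,z,y)\lesssim R_\delta(z)\Psi(-y),\qquad z\in B,\ s\le t/2 .
\end{equation}
By Lemma \ref{l:split}(c), the last term in \eqref{e:step} is at most $C\Psi(x)\Psi(-y)$. So is the first term, since $p(x-y)\approx p(x)$ and $\Psi(-y)\gtrsim1$. Thus
$$
\hat p(t,x,y)\lesssim\Psi(x)\Psi(-y),\qquad x\in\R^d,\ y\in B,\ 1/2\le t\le1 .
$$
By reflection, the same holds for $x\in B$ and $y\in\R^d$. This means that \eqref{e:inner} holds with $t=1$ for every $y\in\R^d$. A second application of \eqref{e:step} and Lemma \ref{l:split}(c) finishes the proof.
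\end{proof}

\subsection{Lower bounds for positive potentials}

\begin{lemma}\label{l:mass}
There is $K\ge1$ such that $\tP_1\I_{B(0,K)}\gtrsim\Psi$ a.e.\ in $B$.
\end{lemma}

\begin{proof}
By Theorem \ref{th:int}(c), uniformly in $\beta\in[\delta/2,\delta)$,
$$
\tP_1\varphi\gtrsim\tP_1h_\beta\ge h_\beta\gtrsim\Psi_\beta\quad\text{a.e.}
$$
Letting $\beta\uparrow\delta$ along a sequence, we get $\tP_1\varphi\ge c\Psi$ a.e. Let $E_K=\{y:|y|\le K,\ \varphi(y)\le K\}$. For $x\in B$, Theorem \ref{th:up} gives
$$
\int_{E_K^c}\tp(1,x,y)\varphi(y)\,dy\le C\Psi(x)\int_{E_K^c}\Psi(-y)\big(1+\Psi(y)\big)\,dy .
$$
Since $\delta<d/2$, we have $\Psi\in L^1\cap L^2$ by \eqref{e:R3}. So the last integral tends to $0$ as $K\to\infty$. For large $K$ and a.e.\ $x\in B$ it follows that
$$
K\,\tP_1\I_{B(0,K)}(x)\ge\tP_1(\varphi\I_{E_K})(x)\ge c\Psi(x)/2 .\qedhere
$$
\end{proof}

\begin{theorem}[\textbf{Lower bounds}]\label{th:low}
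For all $x,y\in\R^d$,
$$
\tp(1,x,y)\gtrsim p(x-y)+\Psi(x)\Psi(-y).
$$
\end{theorem}

\begin{proof}
Clearly $\tp(t,x,y)\ge p(t,x-y)$. By Lemma \ref{l:mass}, for a.e.\ $z\in B$, all $y$ and $2\le t\le3$,
$$
\tp(t,z,y)\ge\int_{B(0,K)}\tp(1,z,w)\,p(t-1,w-y)\,dw\gtrsim R_\delta(z)\,p(-y).
$$
By \eqref{e:duh} and Lemma \ref{l:split}(c), for all $x$ and $y$,
$$
\tp(3,x,y)\ge\int_0^1\!\!\int_Bp(s,x-z)\,q(z)\,\tp(3-s,z,y)\,dz\,ds\gtrsim\Psi(x)\,p(-y).
$$
Reflection and the Chapman--Kolmogorov equation now give
$$
\tp(6,x,y)\gtrsim\Psi(x)\Psi(-y)\int p(-z)p(z)\,dz .
$$
The claim follows by scaling.
\end{proof}

Theorems \ref{th:up} and \ref{th:low}, together with \eqref{e:sym}, prove Theorem \ref{th:main}(ii).

\subsection{Negative potentials}
Theorem \ref{th:main}(i) is trivial for $\kappa=0$, so let $\kappa<0$. Then $\tp(t,x,y)\le p(t,x-y)$. Put
$$
H(t,x)=\tP_t1(x),\qquad H(x)=H(1,x),\qquad U(x)=\int_0^1H(s,x)\,ds .
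$$
The function $H(t,x)=H(t^{-1/\alpha}x)$ is nonincreasing in $t$. Therefore
\begin{equation}\label{e:HU}
H(t,x)\le U(x)/t,\qquad0<t\le1 .
\end{equation}
If $f\in C_b^2$ vanishes near $0$, bounded convergence in \eqref{e:dyn} gives
\begin{equation}\label{e:dyn2}
\tP_tf=f+\int_0^t\tP_s(Lf+qf)\,ds .
\end{equation}

\begin{lemma}\label{l:bulk}
For every $r>0$ we have $\tp(1,x,y)\approx p(x-y)$ and $H(x)\approx1$ whenever $|x|,|y|\ge r$. The constants depend on $r$.
\end{lemma}

\begin{proof}
We use the exponential lower bound, as in \cite[Section 3.2]{JW}. Jensen's inequality for $\Ee^1_{x,y}$ gives
$$
\tp(1,x,y)\ge p(x-y)\exp\Big(\frac{\kappa\,p_1(x,y)}{p(x-y)}\Big),
$$
where
$$
p_1(x,y)=\int_0^1\!\!\int p(s,x-z)\,\omega(z)\,p(1-s,z-y)\,dz\,ds .
$$
The region $z\notin B$ contributes at most $Cp(x-y)$ to $p_1$. Fix $0<\beta<1\wedge(d-\alpha)$. By Lemma \ref{l:split}(c), the region $z\in B$, $s\le1/2$ contributes at most $C\Psi_\beta(x)p(-y)$. By Lemma \ref{l:free}(c), $\Psi_\beta(x)\lesssim p(x)$ for $|x|\ge r$. The region $z\in B$, $s>1/2$ is treated in the same way, by reflection. In view of \eqref{e:pp}, $p_1(x,y)\lesssim p(x-y)$. This proves the first claim, and integration over $|y|\ge r$ gives the second.
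\end{proof}

\begin{lemma}\label{l:near}
We have $H\approx U$ on $\R^d$. There is $K>1$ such that, for $|x|\le1/2$ and $y\in\R^d$,
$$
\tp(1,x,y)\lesssim H(x)\,p(-y)\qquad\text{and}\qquad\int_{1<|z|<K}\tp(1,x,z)\,dz\gtrsim H(x).
$$
\end{lemma}

\begin{proof}
Take a smooth $f$ with $0\le f\le1$ that vanishes exactly on $B$ and equals $1$ outside $B(0,2)$. On $B$ we have $Lf\ge\nu(\{|z|>3\})>0$. The function $Lf$ is continuous and bounded, and $f$ is bounded below outside every neighborhood of $B$. Hence $Lf+qf\ge c-Cf$ on $\R^d$, with $c>0$. By \eqref{e:dyn2},
$$
\frac{d}{dt}\tP_tf(x)\ge cH(t,x)-C\tP_tf(x)\quad\text{for a.e. }t .
$$
It follows that
\begin{equation}\label{e:out}
H(x)\ge\int_{|z|>1}\tp(1,x,z)\,dz\ge\tP_1f(x)\ge ce^{-C}U(x).
\end{equation}
Together with \eqref{e:HU}, this gives $H\approx U$.

Now fix $y$ and $|x|\le1/2$. Let $\varrho$ be a smooth probability density supported in $B$, and put $g=(\varrho*p)(\cdot-y)$. By Lemma \ref{l:free}, uniformly in $y$,
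$$
g\approx p(\cdot-y),\qquad|\nabla g|+|\nabla^2g|\lesssim g,\qquad\mu*g\lesssim g .
$$
Take a smooth $\chi$ with $\I_{B(0,1/2)}\le\chi\le\I_B$, and let $g_1=(1-\chi)g$. By \eqref{e:L},
$$
Lg_1+qg_1\le Cg\qquad\text{and}\qquad g\le g_1+Cp(-y).
$$
Since $g_1(x)=0$, formula \eqref{e:dyn2} gives
$$
\tP_tg_1(x)\le C\int_0^t\tP_sg_1(x)\,ds+Cp(-y)U(x),\qquad t\le1 .
$$
By Gronwall's inequality, $\tP_tg_1(x)\lesssim p(-y)U(x)$ for $t\le1$. Using \eqref{e:HU}, we conclude that
\begin{align*}
\tp(1,x,y)&\le\int\tp(\tfrac12,x,z)\,p(\tfrac12,z-y)\,dz\\
&\lesssim\tP_{1/2}g_1(x)+p(-y)H(\tfrac12,x)\lesssim p(-y)U(x).
\end{align*}
This is the first estimate. It shows that, for large $K$, the region $|z|\ge K$ carries at most half of the integral in \eqref{e:out}. The second estimate follows.
\end{proof}

\begin{prop}\label{p:negfac}
For all $x,y\in\R^d$ we have $\tp(1,x,y)\approx H(x)H(-y)\,p(x-y)$.
\end{prop}

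\begin{proof}
By \eqref{e:HU} and Lemma \ref{l:near},
$$
H(x)\le H(2x)=H(2^{-\alpha},x)\lesssim H(x).
$$
So by scaling it suffices to prove each of the two bounds at one fixed time.

Lemmas \ref{l:bulk} and \ref{l:near} give $\tp(1,x,z)\lesssim H(x)p(x-z)$ for all $x,z$. By reflection, $\tp(1,z,y)\lesssim H(-y)p(z-y)$. The Chapman--Kolmogorov equation yields the upper bound at time $2$.

For the lower bound we claim that
$$
\tp(2,x,z)\gtrsim H(x)\,p(x-z),\qquad x\in\R^d,\ |z|\ge1 .
$$
For $|x|>1/2$ this is Lemma \ref{l:bulk}, after scaling. For $|x|\le1/2$, restrict the Chapman--Kolmogorov integral to $\{1<|w|<K\}$ and use Lemmas \ref{l:near} and \ref{l:bulk}. By the claim and reflection,
$$
\tp(4,x,y)\gtrsim H(x)H(-y)\int_{|z|\ge1}p(x-z)p(z-y)\,dz .
$$
On $B(0,2)$ the integrand is comparable to $p(x)p(-y)$. So the last integral is comparable to the integral over $\R^d$, which equals $p(2,x-y)$.
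\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}{\rm(i)}]
It remains to identify $H$ on $B\setminus\{0\}$. For $s\ge1$ let
$$
m(s)=\int H(-z)\,p(-z)\,H(s-1,z)\,dz,
$$
where $H(0,z)=1$. This is a positive nonincreasing function. By Proposition \ref{p:negfac}, for $|x|\le1$ and $s\ge1$,
$$
H(s^{-1/\alpha}x)=\int\tp(1,x,z)H(s-1,z)\,dz\approx H(x)\,m(s).
$$
Taking $|x|=1$ shows that $H(z)\approx m(|z|^{-\alpha})$ for $0<|z|\le1$. Taking $|x|=t^{-1/\alpha}$ then shows that $m(ts)\approx m(t)m(s)$ for $t,s\ge1$.

Thus $u\mapsto\log m(e^u)$ is monotone and additive up to a bounded error. By Fekete's lemma, it differs from a linear function by a bounded function. Hence there is $\delta\le0$ with
$$
H(x)\approx(1\wedge|x|)^{-\delta},\qquad x\ne0 .
$$
For $0<|x|<1$ we obtain
$$
1\gtrsim\frac{U(x)}{H(x)}\gtrsim\int_{|x|^\alpha}^1s^{\delta/\alpha}\,ds,
$$
which forces $\delta>-\alpha$.

Finally, \eqref{e:dyn} with $f=1$ gives $\int_0^1P_s^n|q_n|\,ds\le1$, and hence $\int_0^1\tP_s|q|\,ds\le1$. If $\delta=0$, then $\tp(s,x,z)\approx p(s,x-z)$ for $x,z\neq0$. In that case
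$$
\int_0^1\tP_s|q|(x)\,ds\gtrsim\int_{|x|^\alpha}^1\frac{ds}s,
$$
which is unbounded as $x\to0$. So $\delta<0$, and \eqref{e:prod} follows from Proposition \ref{p:negfac} and scaling.
\end{proof}

\subsection{Blow-up and the Hardy inequality}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
For (iii) we argue as in \cite{BGJP}. Let $\kappa>\kappa^*$, and let $p^*$ be the kernel for $\kappa^*$. By \eqref{e:duh} and part (ii),
\begin{align*}
\tp(3,x,y)&\ge(\kappa-\kappa^*)\int_1^2\!\!\int_Bp^*(s,x,z)\,\omega(z)\,p^*(3-s,z,y)\,dz\,ds\\
&\gtrsim\Psi_{\delta^*}(x)\Psi_{\delta^*}(-y)\int_B|z|^{-2\delta^*-\alpha}\,dz=\infty .
\end{align*}
Scaling gives the same at all times.

Now let $Z$ be symmetric and $\kappa>0$. Then $P^n_t$ is a self-adjoint semigroup on $L^2(\R^d)$. Its form is the right side of \eqref{e:hardy} minus $\int q_nf^2\,dx$. So \eqref{e:hardy} holds if and only if all $P_t^n$ are contractions. For $\kappa\le\kappa^*$ they are, by $P_t^nh\le h$ and the Schur test. Conversely, if they are contractions, then $\int_B\int_B\tp(1,x,y)\,dx\,dy\le|B|$. By (iii) this implies $\kappa\le\kappa^*$.
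\end{proof}

\subsection{The product formula}

\begin{proof}[Proof of Theorem \ref{th:fact}]
(a)$\Rightarrow$(b). If $\delta<\gamma$, then $\Psi\approx p$ on $\{|x|\ge1\}$, by \eqref{e:Psi} and \eqref{e:R1}. Hence $R_\delta\approx1$ on $\Sp$, and
$$
\Psi(x)\approx(1\wedge|x|)^{-\delta}p(x),\qquad x\ne0 .
$$
Insert this into \eqref{e:sum}. If $x\in B$ or $y\in B$, then $p(x)p(-y)\approx p(x-y)$. Otherwise use \eqref{e:pp}. In both cases we get \eqref{e:prod}.

The implication (b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Put
$$
\Theta=\frac\Psi p\gtrsim1,\qquad\rho(x,y)=\frac{p(x)p(-y)}{p(x-y)} .
$$
The function $\Theta$ is finite a.e. By \eqref{e:sum}, for a.e.\ $(x,y)$,
$$
f(x)g(y)\approx1+\Theta(x)\Theta(-y)\rho(x,y).
$$
We have $\rho\approx1$ if one of the variables lies in $B$. Fixing a typical $y\in B$, we find $f\approx\Theta$ a.e. In the same way, $g\approx\Theta(-\,\cdot)$ a.e. Therefore
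$$
\Theta(x)\Theta(-y)\le C+C\,\Theta(x)\Theta(-y)\rho(x,y)\quad\text{a.e.}
$$
If $|x-y|\le1$ and $|x|$ is large, then $C\rho(x,y)\le1/2$, because $p$ vanishes at infinity. Hence $\Theta$ is essentially bounded outside some ball. By Fatou's lemma $\Theta$ is lower semicontinuous, and $\Theta(2x)\approx\Theta(x)$. So $\Psi\le C_0\,p$ at every point of $\{|x|\ge1\}$.

Fix $|x|\ge1$, and for $\lambda\ge1$ let
$$
\Phi(\lambda)=\int_\lambda^\infty s^{\delta-1}p(sx)\,ds=\lambda^\delta\Psi(\lambda x).
$$
Then $\Phi(\lambda)\le C_0\lambda^\delta p(\lambda x)=-C_0\lambda\Phi'(\lambda)$, so $\Phi(\lambda)\le\lambda^{-1/C_0}\Phi(1)$. Consequently
$$
\lambda^\delta p(\lambda x)\lesssim\Phi(\lambda)\lesssim\lambda^{-1/C_0}p(x),
$$
and $\gamma\ge\delta+1/C_0$. This proves (a).

The inequality $\gamma\ge1+\alpha$ is Lemma \ref{l:free}(c). If $\sigma$ has an atom at $\theta$, then Lemma \ref{l:free}(b) gives
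$$
p(r\theta)\gtrsim\mu(B(r\theta,1))\gtrsim r^{-1-\alpha},\qquad r\ge1 .
$$
Hence $\gamma=1+\alpha$, and $\Psi(r\theta)=\infty$ for all $r>0$ if $\delta\ge1+\alpha$. The last claim now follows from Theorem \ref{th:low} and scaling.
\end{proof}

\begin{remark}
The new singularities do not change the range of Lebesgue spaces on which the semigroup acts. Let $0<\kappa\le\kappa^*$. By \eqref{e:sum}, $\tP_t$ is bounded on $L^r(\R^d)$ if and only if $\Psi\in L^r\cap L^{r'}$, where $r'$ is the conjugate exponent. By \eqref{e:R1} and \eqref{e:R3}, this happens exactly for $d/(d-\delta)<r<d/\delta$.
\end{remark}

\section{Appendix: Proof of Lemma \ref{l:free}}

Let $w(x)=e^{-|x|}$, and let $|\mu|$ denote the total mass of $\mu$.

\medskip
\emph{Step 1: $\mu^{*(d+1)}\le C\mu^{*d}$.}
Fix $\theta_0,\dots,\theta_d\in\Sp$ and choose $c\in\R^{d+1}\setminus\{0\}$ with $\sum_kc_k\theta_k=0$. Partition the set of $r\in(0,\infty)^{d+1}$ according to an index $i$ that minimizes $r_i/|c_i|$ among the indices with $c_i\neq0$. On the $i$-th part put $r'_k=r_k-r_ic_k/c_i$. Then
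$$
r_i'=0,\qquad\sum_kr_k'\theta_k=\sum_kr_k\theta_k,\qquad0\le r_k'\le2r_k .
$$
In particular $j(r_k)\le2^{1+\alpha}j(r_k')$. For fixed $r_i$, the map $(r_k)_{k\ne i}\mapsto(r_k')_{k\ne i}$ is a translation. So for every Borel $f\ge0$,
\begin{align*}
&\int_{(0,\infty)^{d+1}}f\Big(\sum_kr_k\theta_k\Big)\prod_kj(r_k)\,dr_k\\
&\qquad\le2^{d(1+\alpha)}\|j\|_1\sum_{i=0}^d\int_{(0,\infty)^d}f\Big(\sum_{k\ne i}r_k\theta_k\Big)\prod_{k\ne i}j(r_k)\,dr_k .
\end{align*}
Integration with respect to $\sigma(d\theta_0)\cdots\sigma(d\theta_d)$ proves the claim.

\medskip
\emph{Step 2: $\mu^{*k}(dx)\ge c\,w(x)\,dx$ for some $k$.}
By \eqref{e:nd}, the origin is an interior point of the convex hull of $\operatorname{supp}\sigma$, and hence of the convex hull of a finite subset of it. So there are $\varepsilon>0$ and sets $S_1,\dots,S_k\subset\Sp$ of positive $\sigma$-measure with the following property: whenever $\theta_i\in S_i$ for all $i$, the convex hull of $\theta_1,\dots,\theta_k$ contains $B(0,\varepsilon)$.

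Fix such $\theta_i$, and let $\Lambda r=\sum_ir_i\theta_i$ for $r\in\R^k$. Writing $x-2\sum_i\theta_i$ as a nonnegative combination of the $\theta_i$, we find $r$ with $\Lambda r=x$ and $2\le r_i\le C(1+|x|)$ for all $i$. Thus the fiber $\Lambda^{-1}(x)$ contains a $(k-d)$-dimensional unit ball on which $\prod_ij(r_i)\gtrsim(1+|x|)^{-k(1+\alpha)}$. The map $\Lambda$ is onto and has norm at most $\sqrt k$. By the coarea formula, the image of the measure $\prod_ij(r_i)\,dr_i$ on $(0,\infty)^k$ has a density bounded below by $c(1+|x|)^{-k(1+\alpha)}\gtrsim w(x)$. It remains to integrate over $S_1\times\dots\times S_k$.

\medskip
\emph{Step 3: proof of {\rm(a)} and {\rm(b)}.}
Write $Z$ as the sum of a compound Poisson process with L\'evy measure $\mu$ and an independent L\'evy process $Y$ with L\'evy measure $\nu-\mu$. Let $1/2\le t\le2$. We have
$$
|\Ee e^{i\xi\cdot Y_s}|\le e^{2s|\mu|-cs|\xi|^\alpha}.
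$$
So $Y_s$ has a density $\rho_s$, bounded uniformly in $s\in[1/4,2]$. The jumps of $Y$ are bounded, and therefore $\sup_{s\le2}\Ee e^{2|Y_s|}<\infty$; see \cite[Theorem 25.17]{Sato}. It follows that
$$
\rho_t(x)\le2\|\rho_{t/2}\|_\infty\,\Pp(|Y_{t/2}|\ge|x|/2)\lesssim w(x)
$$
and
$$
w*\rho_t\ge w\,\Ee e^{-|Y_t|}\gtrsim w .
$$

Put $F=\mu^{*d}*w$. Since $w\lesssim\mu*w$, Step 1 gives $\mu^{*n}*w\le C^{n+1}F$ for all $n\ge0$. From
$$
p(t,\cdot)=e^{-t|\mu|}\sum_{n\ge0}\frac{t^n}{n!}\,\mu^{*n}*\rho_t
$$
we get $p(t,\cdot)\lesssim F$. Keeping only the term $n=d+k$ and using Step 2, we get
$$
p(t,\cdot)\gtrsim\mu^{*d}*w*\rho_t\gtrsim F .
$$
Clearly $F>0$ and $F(x+z)\approx F(x)$ for $|z|\le1$, while $\mu*F\lesssim F$ by Step 1. This proves the positivity of $p$, (a) and (b).

By Step 2 we also have $w\lesssim\mu^{*k}*\I_B$. Hence $F\lesssim\mu^{*d}*\I_B\lesssim F$ by Step 1, that is,
\begin{equation}\label{e:djump}
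p(x)\approx\mu^{*d}(B(x,1)).
\end{equation}

\medskip
\emph{Step 4: proof of {\rm(c)}.}
By (a) and scaling we may assume $\lambda\ge2$. Let $|x|\ge1$. If $\sum_{i=1}^dr_i\theta_i\in B(\lambda x,1)$, then $r_i\ge\lambda/(2d)$ for some $i$. At the cost of a factor $d$ we take $i=1$.

Fix all the $\theta_i$ and $r_2,\dots,r_d$. The admissible values of $r_1$ form an interval $J$ of length at most $2$. Suppose that $J$ is nonempty, and let $s_0=\lambda^{-1}\min J\ge1/(2d)$. Then
$$
\int_Jj(r)\,dr\le2(\lambda s_0)^{-1-\alpha}\lesssim\lambda^{-1-\alpha}\int_{s_0}^{s_0+1}j(s)\,ds .
$$
For $s\in[s_0,s_0+1]$, the point $s\theta_1+\lambda^{-1}\sum_{i\ge2}r_i\theta_i$ lies in $B(x,2)$. Let $\mu_\lambda$ be the image of $\mu$ under $z\mapsto z/\lambda$. By \eqref{e:djump},
$$
p(\lambda x)\lesssim\lambda^{-1-\alpha}\big(\mu*\mu_\lambda^{*(d-1)}\big)(B(x,2))\lesssim\lambda^{-1-\alpha}\big(\mu*\mu_\lambda^{*(d-1)}*p\big)(x).
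$$
Outside $B$ we have $\mu_\lambda=\lambda^{-\alpha}\mu$, and $\mu_\lambda(B)\le|\mu|$. By (a) and (b), $\mu_\lambda*p\lesssim p$ uniformly in $\lambda$. This proves (c).\qed

\begin{thebibliography}{99}

\bibitem{BG} P. Baras and J. A. Goldstein, The heat equation with a singular potential, \emph{Trans. Amer. Math. Soc.} 284 (1984), 121--139.

\bibitem{BDK} K. Bogdan, B. Dyda and P. Kim, Hardy inequalities and non-explosion results for semigroups, \emph{Potential Anal.} 44 (2016), 229--247.

\bibitem{BGJP} K. Bogdan, T. Grzywny, T. Jakubowski and D. Pilarczyk, Fractional Laplacian with Hardy potential, \emph{Comm. Partial Differential Equations} 44 (2019), 20--50.

\bibitem{BHJ} K. Bogdan, W. Hansen and T. Jakubowski, Time-dependent Schr\"odinger perturbations of transition densities, \emph{Studia Math.} 189 (2008), 235--254.

\bibitem{BJM} K. Bogdan, T. Jakubowski and K. Merz, Hardy perturbations of subordinated Bessel heat kernels, arXiv:2409.02853.

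\bibitem{BS} K. Bogdan and P. Sztonyk, Estimates of the potential kernel and Harnack's inequality for the anisotropic fractional Laplacian, \emph{Studia Math.} 181 (2007), 101--123.

\bibitem{CKSV} S. Cho, P. Kim, R. Song and Z. Vondra\v cek, Factorization and estimates of Dirichlet heat kernels for non-local operators with critical killings, \emph{J. Math. Pures Appl.} 143 (2020), 208--256.

\bibitem{CS} S. Cho and R. Song, Fractional Laplacian with supercritical killings, arXiv:2403.03298.

\bibitem{FMS} R. L. Frank, K. Merz and H. Siedentop, Equivalence of Sobolev norms involving generalized Hardy operators, \emph{Int. Math. Res. Not.} (2021), 2284--2303.

\bibitem{JKS} T. Jakubowski, K. Kaleta and K. Szczypkowski, Relativistic stable operators with critical potentials, arXiv:2208.00687.

\bibitem{JM} T. Jakubowski and P. Maciocha, Heat kernel estimates of fractional Schr\"odinger operators with Hardy potential on half-line, \emph{Potential Anal.} 63 (2025), 125--146.

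\bibitem{JS} T. Jakubowski and K. Szczypkowski, Invariant and super-median functions for perturbed heat kernels, arXiv:2610.24860.

\bibitem{JW} T. Jakubowski and J. Wang, Heat kernel estimates of fractional Schr\"odinger operators with negative Hardy potential, \emph{Potential Anal.} 53 (2020), 997--1024; arXiv:1809.02425.

\bibitem{LS} V. Liskevich and Z. Sobol, Estimates of integral kernels for semigroups associated with second-order elliptic operators with singular coefficients, \emph{Potential Anal.} 18 (2003), 359--390.

\bibitem{Merz} K. Merz, A H\"ormander spectral multiplier theorem for fractional Hardy operators, arXiv:2610.31532.

\bibitem{MS} P. D. Milman and Yu. A. Semenov, Global heat kernel bounds via desingularizing weights, \emph{J. Funct. Anal.} 212 (2004), 373--398.

\bibitem{PT} W. E. Pruitt and S. J. Taylor, The potential kernel and hitting probabilities for the general stable process in $\R^N$, \emph{Trans. Amer. Math. Soc.} 146 (1969), 299--321.

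\bibitem{Sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

\bibitem{W} T. Watanabe, Asymptotic estimates of multi-dimensional stable densities and their applications, \emph{Trans. Amer. Math. Soc.} 359 (2007), 2851--2879.

\end{thebibliography}

\end{document}
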